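\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title[Quadratic sequences of powers and horizontal tangencies]
{Quadratic sequences of powers and\\ horizontal tangencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garcia-Fritz determined the curves of small geometric genus on the surfaces
that parametrize long sequences of $k$-th powers with constant second
differences. We give a short proof of her theorem. It consists of one count of
horizontal tangencies on the product of a curve with $\PP^1$, applied to the
three ways in which a quadratic polynomial can factor. The same count improves
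the bounds. For curves of genus $0$ or $1$ it gives the optimal length for
every exponent $k\neq 4,5$.
\end{abstract}

\maketitle

\section{Introduction and main results}

A sequence has \emph{constant second differences} when it is the list of values
$F(1),\ldots,F(n)$ of a polynomial $F$ of degree at most two. Fix $k\geq 2$. Up
to scaling, the sequences whose $k$-th powers have this property are the points
of the surface $X_{n,k}\subseteq\PP^{n-1}$ with equations
\begin{equation}\label{eq:X}
x_j^k-3x_{j+1}^k+3x_{j+2}^k-x_{j+3}^k=0,\qquad 1\leq j\leq n-3.
\end{equation}
For $k=2$, arithmetic progressions give the \emph{trivial lines}
\[
[s+u:\pm(2s+u):\cdots:\pm(ns+u)],\qquad [s:u]\in\PP^1 .
\]
For $k\geq 3$ no line is called trivial.

Allison \cite{All} found infinitely many rational points of $X_{8,2}$ off the
trivial lines. Browkin and Brzezi\'nski \cite{BB}, and Gonz\'alez-Jim\'enez and
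Xarles \cite{GX}, asked whether such sequences have bounded length. The case of
monic $F$ is B\"uchi's problem, which Vojta \cite{V} solved under the
Bombieri--Lang conjecture by finding the rational and elliptic curves on the
corresponding surfaces. The case $k=3$ contains Mohanty's question \cite{Moh} on
points of $y^2=x^3+b$ whose ordinates are in arithmetic progression. There,
progressions of length six occur in infinite families \cite{LV}; see
\cite{AEEK} for a recent discussion of lengths six and seven.

Extending Vojta's method, Garcia-Fritz proved the following theorem. It is the
geometric input for her results on these questions, conditional over
$\mathbb{Q}$ and unconditional over function fields. We work over $\C$. Unless
we say otherwise, curves are reduced and irreducible but possibly singular, and
\emph{genus} means geometric genus.

\begin{theorem}[{\cite[Theorem 4]{GF}}]\label{thm:main}
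Fix an integer $g\geq 0$.
\begin{itemize}
\item For $k\geq 3$ and $n>\frac{4\max\{g,1\}+1}{k-1}+5$, every curve on
$X_{n,k}$ has genus greater than $g$.
\item For $k=2$ and $n>\max\{10,4g+6\}$, the curves of genus at most $g$ on
$X_{n,2}$ are exactly the trivial lines.
\end{itemize}
\end{theorem}

Our aim is a simpler proof of Theorem \ref{thm:main}, using only intersection
numbers on a ruled surface. The argument gives the following stronger statement.

\begin{theorem}\label{thm:genus}
Let $k\geq 2$, and suppose that $N:=n(k-1)-4k$ is positive. Let
$C\subseteq X_{n,k}$ be a curve of degree $d$ and genus $\gamma$ which is not a
trivial line. Then
\[
8(\gamma-1)\geq Nd\qquad\text{and}\qquad 4(\gamma-1)\geq N .
\]
\end{theorem}

In genus $0$ and $1$ this reads as follows.

\begin{corollary}\label{cor:low}
Apart from the trivial lines, $X_{n,k}$ has no curve of genus $0$ or $1$ when
\[
k=2,\ n\geq 9;\qquad k=3,\ n\geq 7;\qquad k\in\{4,5\},\ n\geq 6;\qquad
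k\geq 6,\ n\geq 5 .
\]
For $k\neq 4,5$, the bound on $n$ cannot be lowered.
\end{corollary}

By comparison, Theorem \ref{thm:main} requires $n\geq 11$ for squares and
$n\geq 8$ for cubes. The gain for cubes shows that the families of length six on
Mordell curves have no counterpart of length seven.

\begin{corollary}\label{cor:mordell}
Let $K$ be the function field of a complex curve of genus $0$ or $1$, and let
$b,u,v\in K$ with $v\neq 0$. Suppose that $(x_j,y_j)\in K^2$ satisfy
$y_j=u+vj$ and $y_j^2=x_j^3+b$ for $1\leq j\leq 7$. Then there are
$\lambda,\mu\in K^*$ with $\lambda^3=\mu^2$ such that $x_j/\lambda$ and
$y_j/\mu$ are constant for all $j$.
\end{corollary}

\section{Outline of the method}

The proof in \cite{GF} takes place on $X_{n,k}$. After establishing that this
surface is smooth and irreducible, it writes down a twisted symmetric
differential $\omega$ on $\PP^2$ and finds all of its integral curves. It then
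decomposes their pullbacks to $X_{n,k}$ and computes the genus of each
component. Finally, it uses the vanishing of $\omega$ along the ramification
divisor to show that curves of small genus are integral. Garcia-Fritz and
Urz\'ua \cite{GFU} extend this method to towers of cyclic covers, including
covers branched along tangent lines to a conic.

We need none of these steps. If $Y$ is the normalization of a curve on
$X_{n,k}$, the interpolating polynomial $F(t)$ has coefficients varying over
$Y$, so $F=0$ defines a divisor on $Y\times\PP^1$. Since $F(j)$ is a $k$-th
power, this divisor meets each of the curves $t=1,\ldots,n$ in few points, and
so has many horizontal tangencies. Section \ref{sec:tangencies} bounds their
number in terms of the genus of $Y$. Section \ref{sec:divisor} describes the
divisor, and Section \ref{sec:proofs} combines the two.

The idea of studying $F=0$ in $Y\times\PP^1$ is due to Pasten \cite{Pas}, whose
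work is the closest to ours. He treats monic polynomials of any degree. He
applies the Riemann--Hurwitz formula to both projections of each normalized
component, and estimates the singular and branch points through a discriminant.
For monic quadratics his theorem requires $12g+240$ values. Further results for
monic polynomials are in \cite{AHW,PW}, and differentiating along $Y$ has been
used for B\"uchi's problem since Pheidas and Vidaux \cite{PV}. Here we count
tangencies directly on the singular, possibly reducible curve. This removes the
normalization of components and the discriminant estimate, and the leading
coefficient plays no special role.

The count itself is classical. It is Pl\"ucker's polar argument for the class of
a curve, and the resulting inequality is the algebraic counterpart of the second
main theorem for algebroid functions (see \cite{Val}). We prove it in full. What
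we add is the observation that it yields all of Theorem \ref{thm:main},
including the genus bounds for the $\omega$-integral curves.

\section{Horizontal tangencies on $Y\times\PP^1$}\label{sec:tangencies}

Let $Y$ be a smooth projective curve of genus $\gamma$, let $S=Y\times\PP^1$,
and let $p:S\to Y$ be the projection. We write $t$ for the coordinate on
$\PP^1$. The curves $H_c=Y\times\{c\}$, $c\in\PP^1$, are \emph{horizontal}, and
the fibres of $p$ are \emph{vertical}. Their numerical classes $H$ and $V$
generate the divisors of $S$ modulo numerical equivalence, with $H^2=V^2=0$ and
$H\cdot V=1$ \cite[Proposition V.2.3]{H}.

\begin{lemma}\label{lem:count}
Let $\Gamma$ be a reduced effective divisor on $S$ with no horizontal component.
Put $r=\Gamma\cdot V$ and $h=\Gamma\cdot H$. For every finite set
$J\subset\C$,
\[
\sum_{c\in J}\bigl(h-\#(\Gamma\cap H_c)\bigr)\leq 2r(h+\gamma-1).
\]
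\end{lemma}

\begin{proof}
Let $f$ be a local equation of $\Gamma$, let $z$ be a local coordinate on $Y$,
and put $f_z=\partial f/\partial z$. For a unit $w$ we have
$(wf)_z\equiv wf_z \pmod f$. Hence the forms $f_z\,dz$ glue along $\Gamma$ to a
section $\sigma$ of the line bundle
$(\OO_S(\Gamma)\otimes p^*\Omega^1_Y)|_\Gamma$. As $\Gamma$ is numerically
equivalent to $rH+hV$, this bundle has degree
\[
\Gamma^2+r(2\gamma-2)=2r(h+\gamma-1).
\]
At a smooth point of $\Gamma$, the section $\sigma$ vanishes exactly when the
tangent direction is horizontal. Since $\Gamma$ is reduced and $t$ is
non-constant on each component, $\sigma$ has finitely many zeros. Counting them
with multiplicity gives
\begin{equation}\label{eq:zeros}
\sum_{Q\in\Gamma}\dim_\C\OO_{S,Q}/(f,f_z)=2r(h+\gamma-1).
\end{equation}

Now let $c\in J$ and $Q\in\Gamma\cap H_c$, and let $m_Q$ be the order of
$f(z,c)$ at $Q$. Its derivative $f_z(z,c)$ has order $m_Q-1$, so
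\[
\dim_\C\OO_{S,Q}/(f,f_z)\ \geq\ \dim_\C\OO_{S,Q}/(f,f_z,t-c)\ =\ m_Q-1 .
\]
The numbers $m_Q$ for $Q\in\Gamma\cap H_c$ add up to $h$. Thus the points of
$H_c$ contribute at least $h-\#(\Gamma\cap H_c)$ to \eqref{eq:zeros}. The curves
$H_c$ are disjoint, and the lemma follows.
\end{proof}

\section{The divisor attached to a curve on $X_{n,k}$}\label{sec:divisor}

Let $n\geq 4$, and let $C\subseteq X_{n,k}$ be a curve of degree $d$ and genus
$\gamma$, with normalization $Y$. The pullback $L$ of $\OO(1)$ to $Y$ has degree
$d>0$, and the coordinates $x_1,\ldots,x_n$ are sections of $L$ with no common
zero. There is a polynomial
\[
F(t)=a_2t^2+a_1t+a_0,\quad a_i\in H^0(Y,L^{\otimes k}),\qquad
\text{with } F(j)=x_j^k \text{ for } 1\leq j\leq n .
\]
Indeed, we may interpolate at $j=1,2,3$, and both sides then satisfy the
recurrence \eqref{eq:X}. Regard $F$ as a section of
$L^{\otimes k}\boxtimes\OO_{\PP^1}(2)$ on $S=Y\times\PP^1$. Its divisor of zeros
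$Z$ satisfies
\[
Z\cdot V=2,\qquad Z\cdot H=kd .
\]

\begin{proposition}\label{prop:cases}
There is a reduced effective divisor $\Gamma$ with no horizontal component such
that, with $r=\Gamma\cdot V$ and $h=\Gamma\cdot H$, one of the following holds:
\[
\begin{array}{llll}
\textup{(I)}   & Z=\Gamma,                              & r=2, & h=kd;\\
\textup{(II)}  & Z=\Gamma+H_c\ \text{ for some }c\in\PP^1,\quad & r=1, & h=kd;\\
\textup{(III)} & Z=2\Gamma,                             & r=1, & h=kd/2.
\end{array}
\]
Moreover, $\#(\Gamma\cap H_j)\leq d$ for all $j\in\{1,\ldots,n\}$, except
possibly for $j=c$ in case \textup{(II)}.
\end{proposition}

\begin{proof}
No component of $Z$ is vertical, because the $x_j$ have no common zero. So every
component has positive degree over $Y$, and these degrees, counted with
multiplicity, add up to $2$. Some component is not horizontal, because
$Z\cdot H>0$. This leaves the three listed possibilities.

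If $H_j$ is not a component of $Z$, then $x_j^k=F(j)$ is not identically zero.
The points of $\Gamma\cap H_j$ lie over zeros of $x_j$, and there are at most
$\deg L=d$ of these.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:genus}]
Apply Lemma \ref{lem:count} to the divisor $\Gamma$ of Proposition
\ref{prop:cases}, with $J=\{1,\ldots,n\}$, omitting $c$ in case (II). We get
\[
\#J\cdot(h-d)\leq 2r(h+\gamma-1).
\]
Substituting the values of $r$ and $h$ gives, in the three cases,
\[
\begin{array}{ll}
\text{(I)}   & 4(\gamma-1)\geq d\bigl(n(k-1)-4k\bigr)=dN,\\[3pt]
\text{(II)}  & 2(\gamma-1)\geq d\bigl((n-1)(k-1)-2k\bigr)=d(N+k+1),\\[3pt]
\text{(III)} & 8(\gamma-1)\geq d\bigl(2n(k-2)-4k\bigr)=d\bigl(N+n(k-3)\bigr).
\end{array}
\]
As $N>0$, it follows that $8(\gamma-1)\geq Nd$, unless $k=2$ and we are in
case (III).

In that remaining case, trivialize $L$ over the function field $K$ of $Y$. Since
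$r=1$, the divisor $\Gamma$ is the graph of a non-constant $\tau\in K$, and
$F=a_2(t-\tau)^2$. Put $s=x_1/(1-\tau)$ and $u=-s\tau$. Then $a_2=s^2$,
$x_1=s+u$ and $x_j^2=(js+u)^2$. Hence $x_j=\pm(js+u)$ in $K$ for each $j$, so
$C$ is a trivial line, contrary to hypothesis.

This proves the first inequality. It forces $\gamma>1$, so $C$ is not a line and
$d\geq 2$. The second inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $G=\max\{g,1\}$. For $k\geq 3$ the hypothesis says that $N>4G+k-4$. For
$k=2$ it says that $n>4G+6$, that is, $N>4G-2$. In both cases
$N>4(G-1)\geq 0$. By Theorem \ref{thm:genus}, every curve other than a trivial
line has genus greater than $G\geq g$. The trivial lines lie on $X_{n,2}$ and
have genus $0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:low}]
The listed pairs $(k,n)$ are those with $N>0$, so the first assertion follows
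from Theorem \ref{thm:genus}.

For the second we use symmetric sequences, as in \cite{All,LV}. Let $n=2m$ and
$F(t)=A(2t-n-1)^2+B$. Then $[w_m:\cdots:w_1:w_1:\cdots:w_m]$ lies on $X_{n,k}$
whenever $w_i^k=A(2i-1)^2+B$ for $1\leq i\leq m$. Eliminating $A$ and $B$ leaves
the following curves.
\begin{itemize}
\item For $m=2$, a line on $X_{4,k}$, for every $k$.
\item For $m=3$ and $k=3$, the smooth cubic $w_3^3=3w_2^3-2w_1^3$ on $X_{6,3}$.
\item For $m=4$ and $k=2$, the smooth intersection of the quadrics
$w_3^2=3w_2^2-2w_1^2$ and $w_4^2=6w_2^2-5w_1^2$ on $X_{8,2}$.
\end{itemize}
The last two have genus $1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mordell}]
We have $x_j^3=(u+vj)^2-b$, and these are not all zero since $v\neq 0$. So
$[x_1:\cdots:x_7]$ defines a map from a curve of genus at most $1$ to $X_{7,3}$.
By Corollary \ref{cor:low} and the Riemann--Hurwitz formula, this map is
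constant. Choose $\lambda\in K^*$ with all $x_j/\lambda\in\C$. The polynomial
$\lambda^{-3}((u+vt)^2-b)$ takes complex values at $t=1,2,3$, so its
coefficients are complex. Therefore $u/v\in\C$ and $v^2/\lambda^3=\kappa^2$ for
some $\kappa\in\C^*$. Take $\mu=v/\kappa$.
\end{proof}

We end with two remarks, neither of which is used above.

\begin{remark}
A general projection to the plane gives $2\gamma-2\leq d(d-3)$. Together with
$8(\gamma-1)\geq Nd$, this yields $d\geq N/4+3$ and then
\[
\gamma\geq 1+\frac{N(N+12)}{32}.
\]
So for fixed $k$, a length $n$ of order $\sqrt{g}$ already suffices for the
conclusion of Theorem \ref{thm:main}.
\end{remark}

\begin{remark}
The differential $\omega$ of \cite{GF} can be recovered from our argument by
eliminating $t$. In the chart $x_3=1$, put $A=x_1^k$ and $B=x_2^k$. Up to a
constant, the resultant of $F$ and its differential along $Y$ is
\[
B\,(dA)^2+(1-A-4B)\,dA\,dB+4A\,(dB)^2=k^2x_2^{k-2}\,\omega .
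\]
The $\omega$-integral curves of types (i)--(iii) in \cite{GF} correspond to our
case (II), and those of types (iv) and (v) to our case (III). Keeping the
variable $t$ is what allows Lemma \ref{lem:count} to treat them together with
all other curves.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AEEK} S. A. Alkabouss, B. Earp-Lynch, S. Earp-Lynch and O. Kihel,
\emph{Mordell curves with ordinates in arithmetic progression},
arXiv:2607.06998.

\bibitem{All} D. Allison, \emph{On square values of quadratics},
Math. Proc. Cambridge Philos. Soc. 99 (1986), 381--383.

\bibitem{AHW} T. T. H. An, H.-L. Huang and J. T.-Y. Wang,
\emph{Generalized B\"uchi's problem for algebraic functions and meromorphic
functions}, Math. Z. 273 (2013), 95--122.

\bibitem{BB} J. Browkin and J. Brzezi\'nski, \emph{On sequences of squares with
constant second differences}, Canad. Math. Bull. 49 (2006), 481--491.

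\bibitem{GF} N. Garcia-Fritz, \emph{Quadratic sequences of powers and Mohanty's
conjecture}, arXiv:1610.05340.

\bibitem{GFU} N. Garcia-Fritz and G. Urz\'ua, \emph{Families of explicit
quasi-hyperbolic and hyperbolic surfaces}, arXiv:1804.07671.

\bibitem{GX} E. Gonz\'alez-Jim\'enez and X. Xarles, \emph{On symmetric square
values of quadratic polynomials}, Acta Arith. 149 (2011), 145--159.

\bibitem{H} R. Hartshorne, \emph{Algebraic geometry}, Graduate Texts in
Mathematics 52, Springer, 1977.

\bibitem{LV} J.-B. Lee and W. Y. V\'elez, \emph{Integral solutions in arithmetic
progression for $y^2=x^3+k$}, Period. Math. Hungar. 25 (1992), 31--49.

\bibitem{Moh} S. P. Mohanty, \emph{On consecutive integer solutions for
$y^2-k=x^3$}, Proc. Amer. Math. Soc. 48 (1975), 281--285.

\bibitem{Pas} H. Pasten, \emph{Representation of powers by polynomials over
function fields and a problem of Logic}, arXiv:1107.4019.

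\bibitem{PW} H. Pasten and J. T.-Y. Wang, \emph{Extensions of B\"uchi's higher
powers problem to positive characteristic}, Int. Math. Res. Not. (2015),
3263--3297.

\bibitem{PV} T. Pheidas and X. Vidaux, \emph{The analogue of B\"uchi's problem
for rational functions}, J. London Math. Soc. 74 (2006), 545--565.

\bibitem{Val} G. Valiron, \emph{Sur la d\'eriv\'ee des fonctions
alg\'ebro\"{\i}des}, Bull. Soc. Math. France 59 (1931), 17--39.

\bibitem{V} P. Vojta, \emph{Diagonal quadratic forms and Hilbert's tenth
problem}, Contemp. Math. 270 (2000), 261--274.

\end{thebibliography}

\end{document}
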